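\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\dn}{\partial_n}
\newcommand{\Cs}{C_{\mathrm{stab}}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step~#1 (#2).}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Interior points in the CHIEF method]{Number and placement of interior points in the CHIEF method for exterior Helmholtz problems}
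\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The CHIEF method from [Schenck, J.\ Acoust.\ Soc.\ Am., 44 (1968)] suppresses the spurious resonances of the direct boundary integral equation by requiring that the represented field vanishes at finitely many points inside the obstacle. How many points are needed, and where they should be placed, has remained open. We answer both questions for every bounded Lipschitz obstacle in $\R^d$. An explicit set of $\mathcal O(\kappa^{d-1})$ lattice points near finitely many fixed hyperplanes yields a stability constant that is uniformly bounded for all wavenumbers in $[\kappa/2,\kappa]$ and independent of $\kappa$. With high probability, $\mathcal O(\kappa^{d-1}\log\kappa)$ uniformly distributed random points do the same on $[1,\kappa]$. The order $\kappa^{d-1}$ is optimal for every obstacle, even if point values are replaced by arbitrary linear functionals.
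\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz open set with boundary $\Gamma$ and connected exterior $\Omega^+\coloneqq\R^d\setminus\overline\Omega$. Given a wavenumber $k\ge1$ and data $g\in H^{-1/2}(\Gamma)$, the acoustic radiation problem asks for the radiating solution of
\begin{equation}\label{eq:model}
 \Delta u^\star+k^2u^\star=0\quad\text{in }\Omega^+,\qquad \dn u^\star=g\quad\text{on }\Gamma .
\end{equation}
Let $\widetilde V_k$ and $\widetilde K_k$ denote the single-layer and the double-layer potential. By Green's formula, the trace $\phi^\star\coloneqq u^\star|_\Gamma$ satisfies
\begin{equation}\label{eq:representation}
 \widetilde K_k\phi^\star-\widetilde V_kg=u^\star\quad\text{in }\Omega^+,\qquad
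 \widetilde K_k\phi^\star-\widetilde V_kg=0\quad\text{in }\Omega .
\end{equation}
The trace of the second identity is the boundary integral equation
\begin{equation}\label{eq:bie}
 (\tfrac12-K_k)\phi^\star=-V_kg\quad\text{on }\Gamma .
\end{equation}
Although \eqref{eq:model} is always uniquely solvable, \eqref{eq:bie} is not if $k^2$ is a Dirichlet eigenvalue of $-\Delta$ in $\Omega$. There are two classical remedies. Burton and Miller~\cite{BM} add the normal derivative of \eqref{eq:representation}, which introduces a hypersingular operator; see~\cite{CGLS} for the theory of such formulations. The combined Helmholtz integral equation formulation (CHIEF) of Schenck~\cite{Schenck} instead selects points $x_1,\dots,x_M\in\Omega$, appends the equations
\begin{equation}\label{eq:chief}
 (\widetilde K_k\phi^\star)(x_j)=(\widetilde V_kg)(x_j)\quad\text{for }j=1,\dots,M
\end{equation}
to \eqref{eq:bie}, and solves the overdetermined system in the least-squares sense.

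CHIEF is simple and widely used, but it comes without a rule for the number and the position of the points; see, e.g., the discussion in~\cite{Klaseboer}. At a single resonance, it suffices that no eigenfunction vanishes at all $x_j$. This criterion requires knowledge of the eigenfunctions, and it is not quantitative. The available guidance rests on numerical studies~\cite{SR,Juhl,MA} and on separation of variables for the disc~\cite{CCL}. Jones~\cite{Jones} replaces \eqref{eq:chief} by multipole moments and obtains unique solvability on a bounded range of wavenumbers. A related sampling problem for Helmholtz solutions is analyzed in~\cite{CCD} for the disc and the ball, with constants that depend on the wavenumber. We are not aware of a wavenumber-explicit stability result for CHIEF on general obstacles.

This paper provides such a result, together with a matching lower bound. For an approximation $\phi\approx\phi^\star$, let $u_\phi\coloneqq\widetilde K_k\phi-\widetilde V_kg$ and consider the least-squares functional
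\begin{equation}\label{eq:eta}
 \eta(\phi)^2\coloneqq\norm{(\tfrac12-K_k)\phi+V_kg}_{L^2(\Gamma)}^2+\frac1M\sum_{j=1}^M|u_\phi(x_j)|^2 .
\end{equation}
In $\Omega^+$, the function $u_\phi$ is a radiating Helmholtz solution, so that its only defect is the violation of the boundary condition. We construct $M=\mathcal O(\kappa^{d-1})$ points such that
\begin{equation}\label{eq:intro}
 \norm{u_\phi}_{L^2(\Omega)}+\norm{\dn u_\phi-g}_{H_k^{-1}(\Gamma)}\le\Cs\,\eta(\phi)
 \quad\text{for all }\phi\in L^2(\Gamma)\text{ and all }k\in[\kappa/2,\kappa],
\end{equation}
where $H_k^{-1}(\Gamma)$ carries the usual $k$-weighted norm and $\Cs$ depends neither on $k$ nor on $\kappa$. Hence, \eqref{eq:eta} controls the residual of the hypersingular equation of~\cite{BM} without ever evaluating it. The construction uses no spectral information, and it needs neither smoothness nor star-shapedness of $\Omega$. Random points achieve \eqref{eq:intro} at the price of a logarithmic factor in $M$. Conversely, every choice of $M\ll\kappa^{d-1}$ additional linear equations forces $\Cs\gtrsim\kappa^{d-1}/M$ for some $k\in[\kappa/2,\kappa]$.

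Our tools are multiplier identities of Rellich and Morawetz type, as used for Dirichlet eigenfunctions in~\cite{HT,BH} and for Helmholtz problems in~\cite{PV,CGLS}, together with piecewise multipliers in the spirit of~\cite{Liu}. The main difficulty is that the number of points allows only for the resolution of a layer whose thickness is comparable to the wavelength. Interpolation on such a layer produces an error in terms of the field on a thicker layer, and this error has to be absorbed. We achieve this by choosing \emph{flat} layers, for which the required doubling estimate reduces to an ordinary differential equation.

\textbf{Outline.} Section~\ref{sec:prelim} recalls the Rellich identity and the layer potentials. Section~\ref{sec:main} describes the choice of points (Algorithm~\ref{alg}) and states the main result (Theorem~\ref{thm:main}). The stability estimates are proved in Sections~\ref{sec:upper}--\ref{sec:slabs}, and the lower bound is proved in Section~\ref{sec:lower}.

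%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and notation}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{General notation}
Functions are complex-valued, $k\ge1$, and $L_k\coloneqq\Delta+k^2$. The unit normal $n$ points out of $\Omega$. We write $\norm{\cdot}_U$ for the $L^2(U)$-norm, $B_r(x)$ for open balls, and
\[
 S_t\coloneqq\{x\in\Omega:\dist(x,\Gamma)<t\}
\]
for the boundary strip of width $t$. The notation $A\lesssim B$ means $A\le CB$ with a constant $C$ that depends only on $\Omega$ and, where they occur, on the hyperplanes $\Pi$ from Definition~\ref{def:admissible}.

\subsection{Sobolev spaces}
For $U\subseteq\Omega$ and with the surface gradient $\nabla_\Gamma$, define
\[
 \norm{v}_{1,k,U}^2\coloneqq\norm{\nabla v}_U^2+k^2\norm{v}_U^2,\qquad
 \norm{f}_{1,k,\Gamma}^2\coloneqq\norm{\nabla_\Gamma f}_\Gamma^2+k^2\norm{f}_\Gamma^2 .
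\]
The norm $\norm{\cdot}_{-1,k}$ of $H_k^{-1}(\Gamma)$ is dual to $\norm{\cdot}_{1,k,\Gamma}$ with respect to the bilinear pairing $\langle\cdot,\cdot\rangle$ on $\Gamma$. Hardy's inequality and the multiplicative trace inequality on Lipschitz sets (see~\cite{Grisvard}) give
\begin{align}
 \norm{v}_{S_t}&\lesssim t\,\norm{\nabla v}_\Omega&&\text{for all }v\in H^1_0(\Omega)\text{ and }t>0,\label{eq:hardy}\\
 \norm{v}_\Gamma^2&\lesssim\norm{v}_\Omega\norm{v}_{H^1(\Omega)}&&\text{for all }v\in H^1(\Omega).\label{eq:trace}
\end{align}
We work with the spaces
\[
 \mathcal H\coloneqq\{w\in H^1(\Omega):\Delta w\in L^2(\Omega)\},\quad
 \mathcal V\coloneqq\{z\in\mathcal H:z|_\Gamma\in H^1(\Gamma)\},\quad
 \mathcal V_0\coloneqq\mathcal H\cap H^1_0(\Omega).
\]
A \emph{$k$-wave} is a function $w\in H^1(\Omega)$ with $L_kw=0$. For $w,z\in\mathcal H$, Green's identity reads
\begin{equation}\label{eq:green}
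 \int_\Omega(w\,L_kz-z\,L_kw)=\langle\dn z,w\rangle-\langle\dn w,z\rangle .
\end{equation}
For $z\in\mathcal V_0$ and a real Lipschitz function $b$, integration by parts shows
\begin{equation}\label{eq:energy}
 \int_\Omega b\,(|\nabla z|^2-k^2|z|^2)=-\Re\int_\Omega\overline z\,(\nabla b\cdot\nabla z+b\,L_kz).
\end{equation}
If $b\in L^\infty(\Omega)$ is real with $\inf b>0$, the Dirichlet problem for $L_k+ib$ is uniquely solvable by the Lax--Milgram lemma.

\subsection{Rellich identity}
Every $z\in\mathcal V$ satisfies $\dn z\in L^2(\Gamma)$ by a theorem of Ne\v cas; see~\cite[Theorem~4.24]{McLean}. For $z\in\mathcal V$ and every smooth real vector field $Z$, it holds that
\begin{equation}\label{eq:rellich}
\begin{split}
 2\Re\int_\Omega(Z\cdot\nabla\overline z)\,L_kz
 &=\int_\Omega(\operatorname{div}Z)(|\nabla z|^2-k^2|z|^2)-2\Re\int_\Omega\sum_{i,j}\partial_iZ_j\,\partial_iz\,\partial_j\overline z\\
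 &\quad+\int_\Gamma(Z\cdot n)\big(|\dn z|^2-|\nabla_\Gamma z|^2+k^2|z|^2\big)+2\Re\int_\Gamma(Z\cdot\nabla_\Gamma\overline z)\,\dn z .
\end{split}
\end{equation}
For smooth $z$, this is the divergence theorem. The general case follows from the density of $C^\infty(\overline\Omega)$ in $\mathcal V$; see~\cite{CD} and~\cite[Appendix~A]{MS}. For $z\in\mathcal V_0$, the boundary terms reduce to $\int_\Gamma(Z\cdot n)|\dn z|^2$.

We record two standard consequences. There is a smooth field with $Z\cdot n\ge c>0$ on $\Gamma$; see~\cite[Lemma~1.5.1.9]{Grisvard}. With this field and Young's inequality, \eqref{eq:rellich} gives
\begin{equation}\label{eq:R1}
 \norm{\dn z}_\Gamma^2\lesssim\norm{z}_{1,k,\Gamma}^2+\norm{z}_{1,k,\Omega}^2+\int_\Omega|\nabla z|\,|L_kz|\quad\text{for all }z\in\mathcal V .
\end{equation}
For $Z(x)=x$ and $z\in\mathcal V_0$, the identities \eqref{eq:rellich} and \eqref{eq:energy} with $b=1$ yield
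\[
 2\norm{\nabla z}_\Omega^2=\int_\Gamma(x\cdot n)|\dn z|^2-\Re\int_\Omega(2x\cdot\nabla\overline z+d\,\overline z)\,L_kz .
\]
Using \eqref{eq:energy} once more to bound $k^2\norm{z}_\Omega^2$, we obtain
\begin{equation}\label{eq:R2}
 \norm{z}_{1,k,\Omega}^2\lesssim\norm{\dn z}_\Gamma^2+\int_\Omega(|\nabla z|+|z|)\,|L_kz|\quad\text{for all }z\in\mathcal V_0 .
\end{equation}

\subsection{Layer potentials}\label{sec:layer}
Let $\Phi_k(x)=k^{d-2}\Phi_1(kx)$ be the radiating fundamental solution of $-L_k$. For $x\notin\Gamma$, set
\[
 (\widetilde V_kg)(x)\coloneqq\int_\Gamma\Phi_k(x-y)\,g(y)\,dy,\qquad
 (\widetilde K_k\psi)(x)\coloneqq\int_\Gamma\partial_{n(y)}\Phi_k(x-y)\,\psi(y)\,dy .
\]
We use the following facts from~\cite{Verchota,McLean} and~\cite[Section~2]{CGLS}. The trace of $\widetilde V_kg$ is denoted by $V_kg$. For $\psi\in H^{1/2}(\Gamma)$, the potential $\widetilde K_k\psi$ is a $k$-wave in $\Omega$ and a radiating solution in $\Omega^+$. Its interior trace is $(K_k-\frac12)\psi$, its exterior trace is $(K_k+\frac12)\psi$, and its normal derivative from either side is $-W_k\psi$. The operators $K_k$, $W_k$, and $\widetilde K_k$ extend boundedly from $L^2(\Gamma)$ to $L^2(\Gamma)$, $H^{-1}(\Gamma)$, and $L^2(\Omega)$, respectively. For every $k$, there is a smallest constant $C_{\mathrm{NtD}}(k)<\infty$ such that all radiating solutions $u$ in $\Omega^+$ satisfy
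\begin{equation}\label{eq:ntd}
 \norm{u}_\Gamma\le C_{\mathrm{NtD}}(k)\,\norm{\dn u}_{-1,k}.
\end{equation}

Finally, every $k$-wave $w$ is a double-layer potential. Indeed, let $w^+$ be the radiating solution with $\dn w^+=\dn w$. In $\Omega$, Green's formula gives $w=\widetilde V_k\dn w-\widetilde K_k(w|_\Gamma)$ and $0=\widetilde K_k(w^+|_\Gamma)-\widetilde V_k\dn w$. Hence,
\begin{equation}\label{eq:dlp}
 w=\widetilde K_k\psi\quad\text{in }\Omega,\qquad\text{where }\psi\coloneqq w^+|_\Gamma-w|_\Gamma\in H^{1/2}(\Gamma)\text{ depends linearly on }w .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Choice of CHIEF points and main result}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Stability}
For $X=\{x_1,\dots,x_M\}\subset\Omega$, define
\[
 \norm{w}_X^2\coloneqq\frac1M\sum_{j=1}^M|w(x_j)|^2,\qquad
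 \norm{\psi}_{k,X}^2\coloneqq\norm{(\tfrac12-K_k)\psi}_\Gamma^2+\norm{\widetilde K_k\psi}_X^2,
\]
where $\norm{w}_X\coloneqq0$ if $X$ is empty. Let $\phi\in L^2(\Gamma)$ and $\psi\coloneqq\phi-\phi^\star$. Then, \eqref{eq:representation} shows that
\begin{equation}\label{eq:error}
 \eta(\phi)=\norm{\psi}_{k,X},\qquad u_\phi=\widetilde K_k\psi\ \text{ in }\Omega,\qquad \dn u_\phi-g=-W_k\psi,
\end{equation}
where the normal derivative is taken from $\Omega^+$. Therefore, \eqref{eq:intro} amounts to the following property.

\begin{definition}
The set $X$ is \emph{$\Cs$-stable at $k$} if
\begin{equation}\label{eq:stable}
 \norm{\widetilde K_k\psi}_\Omega+\norm{W_k\psi}_{-1,k}\le\Cs\,\norm{\psi}_{k,X}\quad\text{for all }\psi\in L^2(\Gamma).
\end{equation}
\end{definition}

\subsection{Admissible hyperplanes}
We cut $\R^d$ into cells such that each cell has one direction that is transversal to the nearby part of $\Gamma$.

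\begin{definition}\label{def:admissible}
Let $\Pi$ be a nonempty finite union of affine hyperplanes. Its \emph{cells} are the connected components of $\R^d\setminus\Pi$. We call $\Pi$ \emph{admissible} if there are $c_0>0$ and $0<r_0\le1$ such that each cell $Q$ has a unit vector $e_Q$ with
\[
 e_Q\cdot n(x)\ge c_0\quad\text{for almost all }x\in\Gamma\text{ with }\dist(x,Q)<r_0 .
\]
\end{definition}

\begin{remark}
Every Lipschitz obstacle has an admissible $\Pi$. To see this, cover $\Gamma$ by finitely many charts in which $\Omega$ lies below a Lipschitz graph. In each chart, the vertical unit vector $e$ satisfies $e\cdot n\ge c_0$. Choose $r_0\le1$ such that every subset of $\Gamma$ of diameter at most $(\sqrt d+2)r_0$ lies in one chart. Then, the hyperplanes $\{x_i=jr_0\}$ with $1\le i\le d$ and $|j|\le j_0$ are admissible for large $j_0$. For an ellipsoid or a box, the $d$ symmetry planes suffice, with $e_Q=d^{-1/2}(\pm1,\dots,\pm1)$.
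\end{remark}

\subsection{Algorithm and main result}
The hyperplanes are chosen once for the obstacle. Only the lattice depends on the frequency band.

\begin{algorithm}[CHIEF with lattice points]\label{alg}
\textbf{Input:} Admissible hyperplanes $\Pi$, band limit $\kappa\ge2$, resolution $0<\delta\le1$, wavenumber $k\in[\kappa/2,\kappa]$, data $g$, and a finite-dimensional trial space $Y\subset L^2(\Gamma)$.
\begin{enumerate}[label=\rm(\roman*)]
\item With $h\coloneqq\delta/\kappa$, choose the points
\begin{equation}\label{eq:lattice}
 X\coloneqq\{x\in h\mathbb Z^d\cap\Omega:\ \dist(x,\Pi)\le3/\kappa,\ \dist(x,\Gamma)\ge h\}.
\end{equation}
\item Compute $\phi_Y\in Y$ that minimizes the functional $\eta$ from \eqref{eq:eta} over $Y$.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Uniform stability and optimal number of CHIEF points]\label{thm:main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz open set with connected exterior.
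\begin{enumerate}[label=\rm(\roman*)]
\item \textbf{Lattice points.} Let $\Pi$ be admissible. There are $\delta_0,C_{\mathrm{card}},\Cs>0$, depending only on $\Omega$ and $\Pi$, such that for all $0<\delta\le\delta_0$ and $\kappa\ge2$ the set \eqref{eq:lattice} satisfies
\[
 \#X\le C_{\mathrm{card}}\,\delta^{-d}\kappa^{d-1}
\]
and is $\Cs$-stable at every $k\in[\kappa/2,\kappa]$.

\item \textbf{Random points.} There are $C_{\mathrm{rand}},\Cs>0$, depending only on $\Omega$, with the following property. Let $\kappa\ge2$ and $0<\varepsilon<1$, and let $X$ consist of
\[
 M\ge C_{\mathrm{rand}}\,\kappa^{d-1}\log(\kappa/\varepsilon)
\]
independent points that are uniformly distributed in $\Omega$. With probability at least $1-\varepsilon$, the set $X$ is $\Cs$-stable at all $k\in[1,\kappa]$ simultaneously.

\item \textbf{Lower bound.} There are $\kappa_0,c_{\mathrm{low}},C_{\mathrm{low}}>0$, depending only on $\Omega$, with the following property. For all $\kappa\ge\kappa_0$ and $M\in\mathbb N_0$ with $M+1\le c_{\mathrm{low}}\kappa^{d-1}$, there exists $k\in[\kappa/2,\kappa]$ such that any $M$ linear functionals on $H^{1/2}(\Gamma)$ have a common zero $\psi\in H^{1/2}(\Gamma)$ with
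\begin{equation}\label{eq:lower}
 0<\norm{(\tfrac12-K_k)\psi}_\Gamma\le C_{\mathrm{low}}\,\frac{M+1}{\kappa^{d-1}}\,\min\big\{\norm{\psi}_\Gamma,\ \norm{W_k\psi}_{-1,k}\big\}.
\end{equation}
In particular, if a set of $M$ points is $\Cs$-stable at this $k$, then $\Cs\ge\kappa^{d-1}/(C_{\mathrm{low}}(M+1))$.
\end{enumerate}
\end{theorem}

Stability passes to every trial space without a resolution condition.

\begin{corollary}[Reliability and convergence]\label{cor:main}
Let $X$ be $\Cs$-stable at $k$. Then, every $\phi\in L^2(\Gamma)$ satisfies \eqref{eq:intro} and
\begin{equation}\label{eq:density}
 \norm{\phi^\star-\phi}_\Gamma\le\big(1+\Cs\,C_{\mathrm{NtD}}(k)\big)\,\eta(\phi).
\end{equation}
For every finite-dimensional $Y\subset L^2(\Gamma)$, the minimizer $\phi_Y$ is unique and $\eta(\phi_Y)=\min_{\phi\in Y}\norm{\phi^\star-\phi}_{k,X}$. In particular, $\phi_Y\to\phi^\star$ in $L^2(\Gamma)$ along any sequence of spaces with $\min_{\phi\in Y}\norm{\phi^\star-\phi}_\Gamma\to0$.
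\end{corollary}

\begin{proof}
Any $\psi\in H^{1/2}(\Gamma)$ is the difference of the two traces of $\widetilde K_k\psi$. Thus, \eqref{eq:ntd} gives
\[
 \norm{\psi}_\Gamma\le\norm{(\tfrac12-K_k)\psi}_\Gamma+C_{\mathrm{NtD}}(k)\,\norm{W_k\psi}_{-1,k},
\]
and this extends to $\psi\in L^2(\Gamma)$ by density. With \eqref{eq:error} and \eqref{eq:stable}, we obtain \eqref{eq:intro} and \eqref{eq:density}. Moreover, $\norm{\cdot}_{k,X}$ is an equivalent Hilbert norm on $L^2(\Gamma)$, and $\phi_Y$ is the corresponding orthogonal projection of $\phi^\star$ onto $Y$.
\end{proof}

\begin{remark}
The factor $C_{\mathrm{NtD}}(k)$ belongs to the exterior problem \eqref{eq:model} and is unrelated to the interior resonances; see~\cite{BSW} for polynomial bounds in the smooth nontrapping case. Covering $[1,\kappa]$ by dyadic bands, part~(i) requires $\mathcal O(\kappa^{d-1})$ points in total. Part~(iii) allows the functionals to depend on $k$. It therefore also covers arbitrary weights, derivative values, and the moments from~\cite{Jones}.
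\end{remark}

\begin{remark}
The residual of \eqref{eq:bie} is measured exactly in $L^2(\Gamma)$. Its further discretization by collocation is a separate question, which we do not treat. We do not evaluate $\delta_0$ numerically, and we do not know whether the logarithm in part~(ii) is necessary.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}(i)--(ii) (uniform stability)}\label{sec:upper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Both statements will follow from the sampling inequality
\begin{equation}\label{eq:sampling}
 \norm{w}_\Omega\lesssim\norm{w}_\Gamma+\norm{w}_X\quad\text{for all $k$-waves }w .
\end{equation}
We first control $w$ at and near the boundary. We then prove \eqref{eq:sampling} for lattice points and for random points, and we conclude in Section~\ref{sec:conclusion}.

\subsection{Estimates at the boundary}
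On $\mathcal H$, we use the inner-product norm
\[
 \tnorm{w}_k^2\coloneqq\norm{w}_\Omega^2+\norm{w}_\Gamma^2+k^{-2}\norm{L_kw}_\Omega^2 .
\]

\begin{lemma}[Neumann trace]\label{lem:neumann}
Every $w\in\mathcal H$ satisfies $\norm{\dn w}_{-1,k}\lesssim\tnorm{w}_k$.
\end{lemma}

\begin{proof}
Given $f\in H^1(\Gamma)$, let $z\in\mathcal V$ solve $(L_k+ik)z=0$ with $z|_\Gamma=f$. Then,
\[
 \norm{\nabla z}_\Omega^2-(k^2+ik)\norm{z}_\Omega^2=\int_\Gamma\overline f\,\dn z .
\]
Imaginary and real part show that $\norm{z}_{1,k,\Omega}^2\le3\norm{f}_{1,k,\Gamma}\norm{\dn z}_\Gamma$. Since $|L_kz|=k|z|$, the estimate \eqref{eq:R1} gives $\norm{\dn z}_\Gamma\lesssim\norm{f}_{1,k,\Gamma}+\norm{z}_{1,k,\Omega}$. Young's inequality thus proves
\[
 \norm{\dn z}_\Gamma+\norm{z}_{1,k,\Omega}\lesssim\norm{f}_{1,k,\Gamma}.
\]
By \eqref{eq:green}, it follows that
\[
 |\langle\dn w,f\rangle|=\Big|\int_\Gamma w\,\dn z+\int_\Omega z\,(L_k+ik)w\Big|\lesssim\tnorm{w}_k\norm{f}_{1,k,\Gamma}.\qedhere
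\]
\end{proof}

The next proof splits off a lifting of the boundary residual that is concentrated near $\Gamma$. Liftings into a boundary strip play a similar role in the error estimates for the Laplace equation in~\cite{Kurz,FPP}.

\begin{lemma}[Thin boundary strips]\label{lem:strip}
Let $b$ be Lipschitz with $0<b\le1$ and $|\nabla b|\le2kb$. For every $k$-wave $w$ and $0<t\le1/k$, it holds that
\[
 \norm{bw}_{S_t}\lesssim k^{-1/2}\norm{w}_\Gamma+tk\,\norm{bw}_\Omega .
\]
\end{lemma}

\begin{proof}
\step{1}{Lifting}
Let $\widehat w\in H^1(\Omega)$ solve $(\Delta-k^2)\widehat w=0$ with $\widehat w|_\Gamma=w|_\Gamma$. Let $z\in\mathcal V_0$ solve $(\Delta-k^2)z=\overline{\widehat w}$. Testing with $\overline z$ gives $\norm{z}_{1,k,\Omega}\le k^{-1}\norm{\widehat w}_\Omega$ and hence $\norm{L_kz}_\Omega\le3\norm{\widehat w}_\Omega$. Thus, \eqref{eq:R1} shows $\norm{\dn z}_\Gamma\lesssim k^{-1/2}\norm{\widehat w}_\Omega$. Green's identity reads $\norm{\widehat w}_\Omega^2=\int_\Gamma w\,\dn z$, so that
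\begin{equation}\label{eq:lifting}
 \norm{\widehat w}_\Omega\lesssim k^{-1/2}\norm{w}_\Gamma .
\end{equation}

\step{2}{Remainder}
The function $v\coloneqq w-\widehat w\in H^1_0(\Omega)$ solves $(\Delta-k^2)v=-2k^2w$. Testing with $b^2\overline v$, we find
\[
 \norm{b\nabla v}_\Omega^2\le4k\norm{b\nabla v}_\Omega\norm{bv}_\Omega+2k^2\norm{bw}_\Omega\norm{bv}_\Omega .
\]
Since $\norm{bv}_\Omega\le\norm{bw}_\Omega+\norm{\widehat w}_\Omega$, this implies $\norm{\nabla(bv)}_\Omega\lesssim k\,(\norm{bw}_\Omega+\norm{\widehat w}_\Omega)$. By \eqref{eq:hardy} and $tk\le1$,
\[
 \norm{bw}_{S_t}\le\norm{\widehat w}_\Omega+\norm{bv}_{S_t}\lesssim\norm{\widehat w}_\Omega+tk\,\norm{bw}_\Omega .
\]
It remains to insert \eqref{eq:lifting}.
\end{proof}

\subsection{Lattice points}
For admissible $\Pi$, define
\[
 \varrho(x)\coloneqq\dist(x,\Pi),\qquad \Sigma\coloneqq\{x\in\Omega:\varrho(x)\le1/k\},\qquad \chi\coloneqq e^{-2k\varrho}.
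\]
The following theorem states that the slabs $\Sigma$ control a $k$-wave both globally and on their own neighborhood. Its proof is postponed to Section~\ref{sec:slabs}.

\begin{theorem}[Observation from slabs]\label{thm:slabs}
Every $k$-wave $w$ satisfies
\begin{equation}\label{eq:slabs}
 \norm{w}_\Omega+k^{1/2}\norm{\chi w}_\Omega\lesssim\norm{w}_\Gamma+k^{1/2}\norm{w}_\Sigma .
\end{equation}
\end{theorem}

\begin{proposition}\label{prop:lattice}
There is $\delta_0>0$, depending only on $\Omega$ and $\Pi$, such that for $0<\delta\le\delta_0$ and $\kappa\ge2$ the set \eqref{eq:lattice} satisfies $\#X\lesssim\delta^{-d}\kappa^{d-1}$ as well as \eqref{eq:sampling} for all $k\in[\kappa/2,\kappa]$.
\end{proposition}

\begin{proof}
Assume $\delta\le\min\{1/d,1/9\}$ and set $R\coloneqq\sqrt\delta/\kappa$. Then, $\sqrt d\,h\le R$ and $3R\le1/\kappa\le1/k$. All hidden constants below are independent of $\delta$.

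\step{1}{Counting}
The cubes $q_x\coloneqq x+[-h/2,h/2)^d$ with $x\in X$ are disjoint. They lie in the intersection of $\{\varrho\le4/\kappa\}$ with a fixed ball, which has volume $\lesssim1/\kappa$. Hence, $\#X\,h^d\lesssim1/\kappa$. This proves the bound on $\#X$ and shows that
\begin{equation}\label{eq:weights}
 kh^d\sum_{x\in X}|w(x)|^2\lesssim\norm{w}_X^2 .
\end{equation}

\step{2}{Away from the boundary}
Let $y\in\Sigma\setminus S_{3R}$, and let $x\in h\mathbb Z^d$ satisfy $y\in q_x$. Since $|x-y|\le R$, we have $B_{2R}(x)\subseteq\Omega$ and $\varrho(x)\le2/\kappa+R\le3/\kappa$. Therefore, $x\in X$ and $\chi\ge e^{-8}$ on $B_{2R}(x)$. Because of $kR\le1$, interior elliptic regularity gives
\[
 \sup_{B_R(x)}|\nabla w|\lesssim R^{-1-d/2}\norm{w}_{B_{2R}(x)},
\]
and hence
\[
 |w(y)|^2\lesssim|w(x)|^2+h^2R^{-2-d}\norm{\chi w}_{B_{2R}(x)}^2 .
\]
Each point lies in at most $\mathcal O((R/h)^d)$ of the balls $B_{2R}(x)$. Integrating in $y$ and using $h^2/R^2=\delta$, we obtain
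\[
 \norm{w}_{\Sigma\setminus S_{3R}}^2\lesssim h^d\sum_{x\in X}|w(x)|^2+\delta\,\norm{\chi w}_\Omega^2 .
\]

\step{3}{Near the boundary and absorption}
Since $\chi\ge e^{-2}$ on $\Sigma$, Lemma~\ref{lem:strip} with $b=\chi$ and $t=3R$ yields
\[
 \norm{w}_{\Sigma\cap S_{3R}}\lesssim k^{-1/2}\norm{w}_\Gamma+\sqrt\delta\,\norm{\chi w}_\Omega .
\]
We combine this with Step~2, \eqref{eq:weights}, and \eqref{eq:slabs} to see that
\[
 \norm{w}_\Omega+k^{1/2}\norm{\chi w}_\Omega\lesssim\norm{w}_\Gamma+\norm{w}_X+\sqrt\delta\,k^{1/2}\norm{\chi w}_\Omega .
\]
For small $\delta$, the last term is absorbed by the left-hand side.
\end{proof}

\subsection{Random points}
We need to know that a wave cannot concentrate too strongly at one point. For smooth domains, the corresponding bound for eigenfunctions is due to Grieser~\cite{Grieser}. We use a multiplier of Morawetz type; cf.~\cite{PV}.

\begin{lemma}[Balls of wavelength size]\label{lem:ball}
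Let $x_0\in\R^d$ and $B\coloneqq\Omega\cap B_{1/k}(x_0)$. Every $w\in\mathcal H$ satisfies $\norm{w}_B\lesssim k^{-1/2}\tnorm{w}_k$.
\end{lemma}

\begin{proof}
Let $z\in\mathcal V_0$ solve $(L_k+ik)z=\overline w\,1_B$, and set $D\coloneqq\norm{w}_B\norm{z}_{1,k,B}$.

\step{1}{Global bounds}
Testing with $\overline z$ and taking imaginary and real part, we get $\norm{z}_{1,k,\Omega}^2\le3D$. Since $|L_kz|\le|w|1_B+k|z|$, this and \eqref{eq:R1} show that
\begin{equation}\label{eq:D}
 \norm{z}_{1,k,\Omega}^2+\int_\Omega(|\nabla z|+k|z|)\,|L_kz|+\norm{\dn z}_\Gamma^2\lesssim D .
\end{equation}

\step{2}{Local bound}
Let $a(x)\coloneqq(k^{-2}+|x-x_0|^2)^{1/2}$. Then, $|\nabla a|\le1$ and $a^{-1}\le k$. The Hessian of $a$ is bounded from below by $k^{-2}a^{-3}I$, and
\[
 \Delta a=(d-1)a^{-1}+k^{-2}a^{-3},\qquad \Delta(a^{-1})=(3-d)a^{-3}-3k^{-2}a^{-5}.
\]
Therefore, \eqref{eq:rellich} with $Z=\nabla a$ and \eqref{eq:D} give
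\[
 \int_\Omega k^{-2}a^{-3}(|\nabla z|^2+k^2|z|^2)\le(d-1)\int_\Omega a^{-1}(|\nabla z|^2-k^2|z|^2)+CD .
\]
By \eqref{eq:energy} with $b=a^{-1}$ and another integration by parts,
\[
 \int_\Omega a^{-1}(|\nabla z|^2-k^2|z|^2)=\frac12\int_\Omega\Delta(a^{-1})\,|z|^2-\Re\int_\Omega a^{-1}\overline z\,L_kz
 \le\frac{3-d}2\int_\Omega a^{-3}|z|^2+CD .
\]
Since $(d-1)(3-d)\le1$, we arrive at $\int_\Omega a^{-3}(k^{-2}|\nabla z|^2+\frac12|z|^2)\lesssim D$. On $B$, it holds that $a^{-3}\gtrsim k^3$. Hence, $k\norm{z}_{1,k,B}^2\lesssim D$, which means that $D\lesssim k^{-1}\norm{w}_B^2$.

\step{3}{Duality}
Green's identity and \eqref{eq:D} prove
\[
 \norm{w}_B^2=\int_\Gamma w\,\dn z+\int_\Omega z\,(L_k+ik)w\lesssim D^{1/2}\tnorm{w}_k\lesssim k^{-1/2}\norm{w}_B\tnorm{w}_k .\qedhere
\]
\end{proof}

We also use Oliveira's version of Rudelson's inequality, which does not involve the dimension of the underlying space.

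\begin{lemma}[{\cite[Lemma~1 and the subsequent remark]{Oliveira}}]\label{lem:oliveira}
Let $y_1,\dots,y_M$ be independent and identically distributed vectors in a separable Hilbert space. Suppose that $\norm{y_1}\le A$ almost surely and that $\norm{\mathbb E\,y_1y_1^*}\le1$. Then, for all $t\ge0$,
\[
 \mathbb P\Big(\Big\lVert\frac1M\sum_{j=1}^My_jy_j^*-\mathbb E\,y_1y_1^*\Big\rVert\ge t\Big)\le(2M)^2\exp\Big(-\frac{Mt^2}{16A^2+8A^2t}\Big).
\]
\end{lemma}

\begin{proposition}\label{prop:random}
In the setting of Theorem~\ref{thm:main}(ii) with sufficiently large $C_{\mathrm{rand}}$, the following holds with probability at least $1-\varepsilon$: the estimate \eqref{eq:sampling} is valid for all $k\in[1,\kappa]$.
\end{proposition}

\begin{proof}
Let $0<\delta\le1$ be a constant depending only on $\Omega$, which is fixed in Step~2.

\step{1}{Concentration for local averages}
Let $m\in[1,\kappa]$ be an integer and $r\coloneqq\delta/(2m)$. Let $\mathcal H_m$ be the completion of $\mathcal H$ with respect to $\tnorm{\cdot}_m$. For $x\in\Omega\setminus S_r$, define
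\[
 \ell_x(w)\coloneqq\frac{|\Omega|^{1/2}}{|B_r(x)|}\int_{B_r(x)}w ,
\]
and let $\ell_x\coloneqq0$ for $x\in S_r$. Lemma~\ref{lem:ball} with wavenumber $m$ gives
\[
 |\ell_x(w)|^2\lesssim r^{-d}m^{-1}\tnorm{w}_m^2\lesssim\delta^{-d}\kappa^{d-1}\tnorm{w}_m^2 .
\]
For uniformly distributed $x$, Jensen's inequality shows $\mathbb E\,|\ell_x(w)|^2\le\norm{w}_\Omega^2\le\tnorm{w}_m^2$. We apply Lemma~\ref{lem:oliveira} with $t=1/160$ to the Riesz representatives of $\ell_{x_j}$ in $\mathcal H_m$, and we take the union over $m$. Outside an event of probability at most
\[
 p\coloneqq4\kappa M^2\exp(-c\,\delta^dM\kappa^{1-d}),
\]
where $c>0$ depends only on $\Omega$, it holds that
\begin{equation}\label{eq:event}
 \frac1M\sum_{j=1}^M|\ell_{x_j}(w)|^2\ge\mathbb E\,|\ell_x(w)|^2-\frac1{160}\tnorm{w}_m^2
 \quad\text{for all integers }m\in[1,\kappa]\text{ and }w\in\mathcal H .
\end{equation}
With $s\coloneqq M\kappa^{1-d}\ge C_{\mathrm{rand}}\log(\kappa/\varepsilon)$, we have $p=4\kappa^{2d-1}s^2e^{-c\delta^ds}$. Hence, $p\le\varepsilon$ provided that $C_{\mathrm{rand}}$ is sufficiently large in terms of $\Omega$ and $\delta$.

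\step{2}{From averages to point values}
Assume \eqref{eq:event}. Let $k\in[1,\kappa]$ and $m\coloneqq\lfloor k\rfloor$, and let $w$ be a $k$-wave. Since $0\le k^2-m^2\le3m$, we have
\[
 \tnorm{w}_m^2\le10\norm{w}_\Omega^2+\norm{w}_\Gamma^2 .
\]
For $x\in\Omega\setminus S_r$, the mean value theorem for the Helmholtz equation states that $\ell_x(w)=|\Omega|^{1/2}\mu\,w(x)$, where $\mu$ is the mean of $y\mapsto\cos(kry_1)$ over the unit ball. Because of $kr\le\delta\le1$, we have $1/2\le\mu\le1$. Thus, \eqref{eq:event} implies
\[
 |\Omega|\,\norm{w}_X^2\ge\frac14\norm{w}_{\Omega\setminus S_r}^2-\frac1{16}\norm{w}_\Omega^2-\norm{w}_\Gamma^2 .
\]
Lemma~\ref{lem:strip} with $b=1$ gives $\norm{w}_{S_r}^2\le C\norm{w}_\Gamma^2+C\delta^2\norm{w}_\Omega^2$. We fix $\delta$ such that $C\delta^2\le1/2$ and conclude that
\[
 \frac1{16}\norm{w}_\Omega^2\le|\Omega|\,\norm{w}_X^2+\Big(1+\frac C4\Big)\norm{w}_\Gamma^2 .\qedhere
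\]
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(i)--(ii)}]
Let $\psi\in H^{1/2}(\Gamma)$. The $k$-wave $w\coloneqq\widetilde K_k\psi$ satisfies $w|_\Gamma=(K_k-\frac12)\psi$ and $\dn w=-W_k\psi$. Lemma~\ref{lem:neumann} and \eqref{eq:sampling}, which is provided by Propositions~\ref{prop:lattice} and~\ref{prop:random}, give
\[
 \norm{\widetilde K_k\psi}_\Omega+\norm{W_k\psi}_{-1,k}\lesssim\norm{w}_\Omega+\norm{w}_\Gamma\lesssim\norm{w}_\Gamma+\norm{w}_X\lesssim\norm{\psi}_{k,X}.
\]
The outer terms are continuous on $L^2(\Gamma)$, so that \eqref{eq:stable} follows by density.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:slabs} (observation from slabs)}\label{sec:slabs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first bound $\norm{w}_\Omega$ by a weighted norm that decays rapidly away from $\Pi$. We then use the flatness of $\Pi$ to control the tails of the weight. For $N\ge2$, define
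\[
 \chi_N\coloneqq e^{-Nk\varrho},
\]
so that $\chi=\chi_2$. In this section, hidden constants are independent of $N$.

\begin{lemma}[Weighted observation]\label{lem:weighted}
Every $k$-wave $w$ satisfies
\[
 \norm{w}_\Omega\lesssim N^3\big(\norm{w}_\Gamma+k^{1/2}\norm{\chi_Nw}_\Omega\big).
\]
\end{lemma}

\begin{proof}
\step{1}{A piecewise constant multiplier}
Let $Z_0\coloneqq e_Q$ on each cell $Q$ from Definition~\ref{def:admissible}. Let $Z$ be the convolution of $Z_0$ with a standard nonnegative mollifier of radius $r\coloneqq r_0/(Nk)$. Then, $Z(x)$ is a convex combination of those $e_Q$ with $\dist(x,Q)<r$. Moreover, $|\nabla Z|\lesssim Nk$, and $\nabla Z$ vanishes where $\varrho>r$. Since $\chi_N^2\ge e^{-2}$ where $\varrho\le r$, it follows that
\begin{equation}\label{eq:Z}
 |Z|\le1,\qquad Z\cdot n\ge c_0\ \text{ a.e.\ on }\Gamma,\qquad|\nabla Z|\lesssim Nk\,\chi_N^2 .
\end{equation}

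\step{2}{A dual problem with damping near $\Pi$}
Let $z\in\mathcal V_0$ solve
\[
 L_kz+ik^2\chi_N^2z=\overline w,
\]
and set $D\coloneqq\norm{w}_\Omega\norm{z}_{1,k,\Omega}$. Testing with $\overline z$ and taking the imaginary part, we get
\begin{equation}\label{eq:damp1}
 k^3\norm{\chi_Nz}_\Omega^2\le D .
\end{equation}
Next, we use \eqref{eq:energy} with $b=\chi_N^2$. The damping term does not contribute to the real part, and $|\nabla\chi_N|\le Nk\chi_N$. Hence,
\[
 \norm{\chi_N\nabla z}_\Omega^2\le k^2\norm{\chi_Nz}_\Omega^2+2Nk\norm{\chi_Nz}_\Omega\norm{\chi_N\nabla z}_\Omega+\norm{w}_\Omega\norm{z}_\Omega .
\]
With \eqref{eq:damp1} and $|L_kz|\le|w|+k^2\chi_N^2|z|$, this shows
\begin{equation}\label{eq:damp2}
 k\norm{\chi_N\nabla z}_\Omega^2\lesssim N^2D,\qquad\int_\Omega(|\nabla z|+|z|)\,|L_kz|\lesssim ND .
\end{equation}

\step{3}{Rellich estimates}
We insert $Z$ into \eqref{eq:rellich}. By \eqref{eq:Z}--\eqref{eq:damp2},
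\[
 c_0\norm{\dn z}_\Gamma^2\lesssim\int_\Omega|\nabla z|\,|L_kz|+Nk\big(\norm{\chi_N\nabla z}_\Omega^2+k^2\norm{\chi_Nz}_\Omega^2\big)\lesssim N^3D .
\]
Thus, \eqref{eq:R2} gives $\norm{z}_{1,k,\Omega}^2\lesssim N^3D$, which means that $D\lesssim N^3\norm{w}_\Omega^2$. Altogether,
\[
 \norm{\dn z}_\Gamma+k^{3/2}\norm{\chi_Nz}_\Omega\lesssim N^3\norm{w}_\Omega .
\]
The claim follows from Green's identity $\norm{w}_\Omega^2=\int_\Gamma w\,\dn z+ik^2\int_\Omega\chi_N^2\,wz$.
\end{proof}

\begin{lemma}[Doubling estimate for flat slabs]\label{lem:flat}
Let $P\subset\R^d$ be a hyperplane, $U\in L^2(\R^d)$, and $G\coloneqq(k^2-\Delta)^{-1}L_kU\in L^2(\R^d)$. With an absolute constant $C$, it holds that
\[
 \norm{e^{-2k\dist(\cdot,P)}U}_{\R^d}\le C\big(\norm{U}_{\{\dist(\cdot,P)\le1/k\}}+\norm{G}_{\R^d}\big).
\]
\end{lemma}

\begin{proof}
After scaling and a rigid motion, we may assume $k=1$ and $P=\{x_1=0\}$. The function
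\[
 Y\coloneqq U+G=2(1-\Delta)^{-1}U\in H^2(\R^d)
\]
solves $L_1Y=2G$, and it suffices to prove the estimate with $Y$ in place of $U$. Let $y(t)$ and $\gamma(t)$ be the Fourier transforms of $Y(t,\cdot)$ and $G(t,\cdot)$ at $\xi\in\R^{d-1}$. For almost every $\xi$, we have $y\in H^2(\R)$ and
\[
 y''+ay=2\gamma,\qquad a\coloneqq1-|\xi|^2\le1 .
\]
By Plancherel's theorem, it remains to show that, uniformly in $a$,
\begin{equation}\label{eq:ode}
 \norm{e^{-2|t|}y}_\R\le C\big(\norm{y}_{(-1,1)}+\norm{\gamma}_\R\big).
\end{equation}

If $a\le-1$, testing with $\overline y$ gives $\norm{y}_\R\le2\norm{\gamma}_\R$. If $|a|\le1$, let $c_a$ and $s_a$ solve the homogeneous equation with initial data $(1,0)$ and $(0,1)$ at $t=0$. Both are bounded in modulus by $e^{|t|}$. Variation of constants gives
\[
 y=\alpha c_a+\beta s_a+y_1,\qquad y_1(t)=2\int_0^ts_a(t-\tau)\gamma(\tau)\,d\tau,\qquad|y_1(t)|\le2e^{|t|}\norm{\gamma}_\R .
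\]
On $(-1,1)$, the functions $c_a$ and $s_a$ are linearly independent and depend continuously on $a\in[-1,1]$. By compactness,
\[
 |\alpha|+|\beta|\le C\norm{y-y_1}_{(-1,1)} .
\]
Hence, $|y(t)|\le Ce^{|t|}(\norm{y}_{(-1,1)}+\norm{\gamma}_\R)$ for all $t\in\R$, and \eqref{eq:ode} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:slabs}}]
\step{1}{Extension by zero}
Let $U\coloneqq w1_\Omega$, and let $G$ be as in Lemma~\ref{lem:flat}. For a Schwartz function $F$, set $\varphi\coloneqq(k^2-\Delta)^{-1}F$. Then,
\[
 k^2\norm{\varphi}_{\R^d}+k\norm{\nabla\varphi}_{\R^d}+\norm{\nabla^2\varphi}_{\R^d}\lesssim\norm{F}_{\R^d},
\]
and \eqref{eq:trace} gives $\norm{\nabla\varphi}_\Gamma+k\norm{\varphi}_\Gamma\lesssim k^{-1/2}\norm{F}_{\R^d}$. By \eqref{eq:green} and Lemma~\ref{lem:neumann},
\[
 \Big|\int_{\R^d}GF\Big|=\Big|\int_\Omega w\,L_k\varphi\Big|=\Big|\int_\Gamma w\,\dn\varphi-\langle\dn w,\varphi\rangle\Big|
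 \lesssim k^{-1/2}\big(\norm{w}_\Gamma+\norm{w}_\Omega\big)\norm{F}_{\R^d}.
\]
This bounds $\norm{G}_{\R^d}$. Applying Lemma~\ref{lem:flat} to each hyperplane of $\Pi$ and summing, we obtain
\begin{equation}\label{eq:doubling}
 k^{1/2}\norm{\chi w}_\Omega\lesssim k^{1/2}\norm{w}_\Sigma+\norm{w}_\Gamma+\norm{w}_\Omega .
\end{equation}

\step{2}{Absorption}
In $\Omega$, it holds that $\chi_N\le1_\Sigma+e^{2-N}\chi$. Lemma~\ref{lem:weighted} and \eqref{eq:doubling} thus give
\[
 \norm{w}_\Omega\le CN^3\big(\norm{w}_\Gamma+k^{1/2}\norm{w}_\Sigma\big)+CN^3e^{-N}\norm{w}_\Omega,
\]
where $C$ is independent of $N$ and $k$. Fixing $N$ with $CN^3e^{-N}\le1/2$ proves the bound for $\norm{w}_\Omega$ in \eqref{eq:slabs}. The bound for $k^{1/2}\norm{\chi w}_\Omega$ then follows from \eqref{eq:doubling}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}(iii) (lower bound)}\label{sec:lower}
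%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The idea is to find more than $M$ resonances in a short interval and to turn them into waves with small boundary values. We must also ensure that the densities and the normal derivatives of these waves are not small. To this end, consider the Newton potential $\mathcal N_kv\coloneqq\Phi_k*(v1_\Omega)$ of $v\in L^\infty(\Omega)$. It belongs to $C^1(\R^d)\cap H^2_{\mathrm{loc}}(\R^d)$ and solves $L_k\mathcal N_kv=-v$ in $\Omega$. Define
\[
 T_kv\coloneqq(\nabla\mathcal N_kv,\ k\,\mathcal N_kv)|_\Gamma\in L^2(\Gamma)^{d+1}.
\]
The following lemma bounds $T_k$ on average over a large orthonormal family.

\begin{lemma}\label{lem:average}
Let $\kappa\ge2$, and let $I\subseteq[\kappa/2,\kappa]$ be an interval of length $1$. If $e_1,\dots,e_J\in L^\infty(\Omega)$ are orthonormal in $L^2(\Omega)$, then
\[
 \sum_{j=1}^J\sup_{k\in I}\norm{T_ke_j}_\Gamma^2\lesssim J+\kappa^{d-1}.
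\]
\end{lemma}

\begin{proof}
The kernel of $T_k$ is $k^{d-1}\Psi(k(x-y))$ with $\Psi\coloneqq(\nabla\Phi_1,\Phi_1)$. Standard bounds for Hankel functions give
\[
 |\Psi(x)|\lesssim|x|^{1-d}\ \text{ for }|x|\le1,\qquad|\Psi(x)|+|\nabla\Psi(x)|\lesssim|x|^{(1-d)/2}\ \text{ for }|x|\ge1/2 .
\]
We split $T_k=T_k^{\mathrm{near}}+T_k^{\mathrm{far}}$ according to $|x-y|<1/\kappa$ and $|x-y|\ge1/\kappa$.

The kernel of $T_k^{\mathrm{near}}$ is bounded by $C|x-y|^{1-d}$. The Cauchy--Schwarz inequality yields
\[
 \norm{T_k^{\mathrm{near}}v}_\Gamma^2\lesssim\int_\Gamma\Big(\int_\Omega|x-y|^{1/2-d}\,dy\Big)\Big(\int_\Omega|x-y|^{3/2-d}|v(y)|^2\,dy\Big)dx\lesssim\norm{v}_\Omega^2,
\]
since $\sup_y\int_\Gamma|x-y|^{3/2-d}\,dx<\infty$. The near parts therefore contribute $\lesssim J$.

As $\Omega$ is bounded, the kernels of $T_k^{\mathrm{far}}$ and $\partial_kT_k^{\mathrm{far}}$ are bounded by $C\kappa^{(d-1)/2}|x-y|^{(1-d)/2}$. Hence, their squared Hilbert--Schmidt norms from $L^2(\Omega)$ to $L^2(\Gamma)^{d+1}$ are $\lesssim\kappa^{d-1}$. The Sobolev inequality on $I$ and Bessel's inequality prove
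\[
 \sum_{j=1}^J\sup_{k\in I}\norm{T_k^{\mathrm{far}}e_j}_\Gamma^2
 \le2\int_I\sum_{j=1}^J\Big(\norm{T_k^{\mathrm{far}}e_j}_\Gamma^2+\norm{\partial_kT_k^{\mathrm{far}}e_j}_\Gamma^2\Big)dk\lesssim\kappa^{d-1}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(iii)}]
We call $\lambda>0$ an eigenfrequency if $\lambda^2$ is a Dirichlet eigenvalue of $-\Delta$ in $\Omega$, and we count with multiplicity.

\step{1}{Choice of the wavenumber}
By Weyl's law, $[\kappa/2,\kappa]$ contains $\gtrsim\kappa^d$ eigenfrequencies if $\kappa\ge\kappa_0$. Thus, some subinterval $I$ of length $1$ contains $J\gtrsim\kappa^{d-1}$ eigenfrequencies $\lambda_1,\dots,\lambda_J$. Let $e_1,\dots,e_J\in\mathcal V_0$ be corresponding orthonormal eigenfunctions, which are bounded. By Lemma~\ref{lem:average}, there is $C_1$, depending only on $\Omega$, such that at least $J/2$ indices satisfy
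\begin{equation}\label{eq:good}
 \sup_{k\in I}\norm{T_ke_j}_\Gamma^2\le C_1 .
\end{equation}
Set
\[
 m\coloneqq2(M+1),\qquad\tau\coloneqq\frac{4m}J\lesssim\frac{M+1}{\kappa^{d-1}} .
\]
By the choice of $c_{\mathrm{low}}$, we may assume that $\tau\le1$ is as small as needed below. We sort the eigenfrequencies that satisfy \eqref{eq:good} and form $\lfloor J/(2m)\rfloor\ge1/\tau$ groups of $m$ consecutive ones. One of these groups lies in a subinterval of $I$ of length $\tau$. In this subinterval, we choose $k$ that is not an eigenfrequency.

\step{2}{A space of quasimodes}
Let $\mathcal E_0$ be the span of the $m$ eigenfunctions in this group. The operator $L_k$ maps $\mathcal E_0$ bijectively onto itself. By \eqref{eq:good}, the squared singular values of $T_k|_{\mathcal E_0}$ sum to at most $C_1m$. Hence, there is a subspace $\mathcal E\subset\mathcal E_0$ of dimension $m/2=M+1$ with
\begin{equation}\label{eq:T}
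 \norm{T_kv}_\Gamma^2\le2C_1\norm{v}_\Omega^2\quad\text{for all }v\in\mathcal E .
\end{equation}
For $v\in\mathcal E$, let $z_v\in\mathcal E_0$ solve $L_kz_v=v$. Since $|k^2-\lambda_j^2|\le4k\tau$ within the group, \eqref{eq:R2} gives
\[
 \norm{v}_\Omega\le4\tau\norm{z_v}_{1,k,\Omega}\lesssim\tau\big(\norm{\dn z_v}_\Gamma+\norm{v}_\Omega\big).
\]
For small $\tau$, it follows that
\begin{equation}\label{eq:quasi}
 \norm{v}_\Omega\lesssim\tau\,\norm{\dn z_v}_\Gamma\quad\text{for all }v\in\mathcal E .
\end{equation}
In particular, the subspace $\mathcal F\coloneqq\{\overline{\dn z_v}:v\in\mathcal E\}$ of $L^2(\Gamma)$ has dimension $M+1$.

\step{3}{Choice of the density}
Since $H^{1/2}(\Gamma)$ is dense in $L^2(\Gamma)$, there is a linear map $E\colon\mathcal F\to H^{1/2}(\Gamma)$ with
\[
 \norm{Ef-f}_\Gamma\le\tfrac12\norm{f}_\Gamma\quad\text{for all }f\in\mathcal F .
\]
For $f\in\mathcal F$, let $w$ be the unique $k$-wave with trace $Ef$, and write $w=\widetilde K_k\psi$ as in \eqref{eq:dlp}. The map $f\mapsto\psi$ is linear. Given $M$ linear functionals, we can therefore choose $f=\overline{\dn z_v}\ne0$ such that all of them vanish at $\psi$. It holds that
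\[
 \norm{(\tfrac12-K_k)\psi}_\Gamma=\norm{w}_\Gamma,\qquad\tfrac12\norm{f}_\Gamma\le\norm{w}_\Gamma\le\tfrac32\norm{f}_\Gamma ,
\]
which proves the first inequality in \eqref{eq:lower}.

\step{4}{Three expressions for $\int_\Omega wv$}
First, \eqref{eq:green} gives $\int_\Omega wv=\int_\Gamma(Ef)\overline f$. With \eqref{eq:quasi}, this shows
\begin{equation}\label{eq:pairing}
 \Big|\int_\Omega wv\Big|\ge\tfrac12\norm{f}_\Gamma^2\gtrsim\tau^{-1}\norm{w}_\Gamma\norm{v}_\Omega .
\end{equation}
Second, $w=\widetilde K_k\psi$, Fubini's theorem, and \eqref{eq:T} yield
\[
 \Big|\int_\Omega wv\Big|=\Big|\int_\Gamma\psi\,\dn\mathcal N_kv\Big|\lesssim\norm{\psi}_\Gamma\norm{v}_\Omega .
\]
Third, $v=-L_k\mathcal N_kv$, \eqref{eq:green}, and \eqref{eq:T} yield
\[
 \Big|\int_\Omega wv\Big|=\Big|\langle\dn w,\mathcal N_kv\rangle-\int_\Gamma w\,\dn\mathcal N_kv\Big|
 \lesssim\big(\norm{W_k\psi}_{-1,k}+\norm{w}_\Gamma\big)\norm{v}_\Omega .
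\]
Comparing both bounds with \eqref{eq:pairing}, we find
\[
 \norm{w}_\Gamma\lesssim\tau\,\norm{\psi}_\Gamma\qquad\text{and}\qquad\norm{w}_\Gamma\lesssim\tau\big(\norm{W_k\psi}_{-1,k}+\norm{w}_\Gamma\big).
\]
For small $\tau$, the last term is absorbed, and \eqref{eq:lower} follows.

Finally, for the functionals $\psi\mapsto(\widetilde K_k\psi)(x_j)$, we have $\norm{\psi}_{k,X}=\norm{(\frac12-K_k)\psi}_\Gamma$. Thus, \eqref{eq:stable} and \eqref{eq:lower} imply the stated bound on $\Cs$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} A.~H. Barnett and A.~Hassell, Boundary quasi-orthogonality and sharp inclusion bounds for large Dirichlet eigenvalues, \emph{SIAM J. Numer. Anal.} 49 (2011), 1046--1063.

\bibitem{BSW} D.~Baskin, E.~A. Spence, and J.~Wunsch, Sharp high-frequency estimates for the Helmholtz equation and applications to boundary integral equations, \emph{SIAM J. Math. Anal.} 48 (2016), 229--267.

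\bibitem{BM} A.~J. Burton and G.~F. Miller, The application of integral equation methods to the numerical solution of some exterior boundary-value problems, \emph{Proc. Roy. Soc. London Ser. A} 323 (1971), 201--210.

\bibitem{CGLS} S.~N. Chandler-Wilde, I.~G. Graham, S.~Langdon, and E.~A. Spence, Numerical-asymptotic boundary integral methods in high-frequency acoustic scattering, \emph{Acta Numer.} 21 (2012), 89--305.

\bibitem{CCD} G.~Chardon, A.~Cohen, and L.~Daudet, Sampling and reconstruction of solutions to the Helmholtz equation, \emph{Sampl. Theory Signal Image Process.} 13 (2014), 67--89.

\bibitem{CCL} I.~L. Chen, J.~T. Chen, and M.~T. Liang, Analytical study and numerical experiments for radiation and scattering problems using the CHIEF method, \emph{J. Sound Vib.} 248 (2001), 809--828.

\bibitem{CD} M.~Costabel and M.~Dauge, Un r\'esultat de densit\'e pour les \'equations de Maxwell r\'egularis\'ees dans un domaine lipschitzien, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 327 (1998), 849--854.

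\bibitem{FPP} A.~Freiszlinger, D.~Pauly, and D.~Praetorius, Convergence of adaptive boundary element methods driven by functional a~posteriori error estimates, arXiv:2506.10499 (2025).

\bibitem{Grieser} D.~Grieser, Uniform bounds for eigenfunctions of the Laplacian on manifolds with boundary, \emph{Comm. Partial Differential Equations} 27 (2002), 1283--1299.

\bibitem{Grisvard} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{HT} A.~Hassell and T.~Tao, Upper and lower bounds for normal derivatives of Dirichlet eigenfunctions, \emph{Math. Res. Lett.} 9 (2002), 289--305.

\bibitem{Jones} D.~S. Jones, Integral equations for the exterior acoustic problem, \emph{Quart. J. Mech. Appl. Math.} 27 (1974), 129--142.

\bibitem{Juhl} P.~Juhl, A numerical study of the coefficient matrix of the boundary element method near characteristic frequencies, \emph{J. Sound Vib.} 175 (1994), 39--50.

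\bibitem{Klaseboer} E.~Klaseboer, F.~D.~E. Charlet, B.-C. Khoo, Q.~Sun, and D.~Y.~C. Chan, Eliminating the fictitious frequency problem in BEM solutions of the external Helmholtz equation, arXiv:1902.00186 (2019).

\bibitem{Kurz} S.~Kurz, D.~Pauly, D.~Praetorius, S.~Repin, and D.~Sebastian, Functional a~posteriori error estimates for boundary element methods, \emph{Numer. Math.} 147 (2021), 937--966.

\bibitem{Liu} K.~Liu, Locally distributed control and damping for the conservative systems, \emph{SIAM J. Control Optim.} 35 (1997), 1574--1590.

\bibitem{MA} S.~Marburg and S.~Amini, Cat's eye radiation with boundary elements: comparative study on treatment of irregular frequencies, \emph{J. Comput. Acoust.} 13 (2005), 21--45.

\bibitem{McLean} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, Cambridge, 2000.

\bibitem{MS} A.~Moiola and E.~A. Spence, Is the Helmholtz equation really sign-indefinite?, \emph{SIAM Rev.} 56 (2014), 274--312.

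\bibitem{Oliveira} R.~I. Oliveira, Sums of random Hermitian matrices and an inequality by Rudelson, \emph{Electron. Commun. Probab.} 15 (2010), 203--212.

\bibitem{PV} B.~Perthame and L.~Vega, Morrey--Campanato estimates for Helmholtz equations, \emph{J. Funct. Anal.} 164 (1999), 340--355.

\bibitem{Schenck} H.~A. Schenck, Improved integral formulation for acoustic radiation problems, \emph{J. Acoust. Soc. Am.} 44 (1968), 41--58.

\bibitem{SR} A.~F. Seybert and T.~K. Rengarajan, The use of CHIEF to obtain unique solutions for acoustic radiation using boundary integral equations, \emph{J. Acoust. Soc. Am.} 81 (1987), 1299--1306.

\bibitem{Verchota} G.~Verchota, Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, \emph{J. Funct. Anal.} 59 (1984), 572--611.

\end{thebibliography}

\end{document}
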